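\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Rat}{\mathcal{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\clos}{clos}

\title[Hypercyclic rank one perturbations]
{A short construction of hypercyclic rank one perturbations of unitary operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
A.~Baranov, V.~Kapustin and A.~Lishanskii proved that every perfect Carleson
set on the circle is both the spectrum and the point spectrum of a hypercyclic
rank one perturbation of a unitary operator. We give a short elementary proof
which dispenses with the functional model, with Carleson's theorem on zero
sets, and with Grivaux's eigenvector criterion. Hypercyclicity follows from an
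explicit formula, which shows that the operator is even mixing.
\end{abstract}

\maketitle

\section{Introduction}

A bounded operator $T$ on a separable Banach space $X$ is called
{\it hypercyclic} if at least one of its orbits $\{T^nf: n\ge 0\}$ is dense.
It is called {\it mixing} if, given nonempty open sets $V,W\subset X$, the set
$T^nV$ meets $W$ for all large $n$. The books \cite{BM, GP} are standard
references for these notions.

Unitary operators are never hypercyclic, but very small perturbations of them
can be. K.C.~Chan and J.H.~Shapiro \cite{CS} found hypercyclic compact
perturbations of the identity in 1991. In 2010 S.~Shkarin \cite{Sh} obtained a
hypercyclic operator by adding to a unitary one an operator of rank at most
two, and S.~Grivaux then lowered the rank to one.

\begin{theorem}[S.~Grivaux, \cite{G1}]
Some rank one perturbation of a unitary operator on $\ell^2$ is hypercyclic.
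\end{theorem}

A second proof is due to A.~Baranov and A.~Lishanskii \cite{BL}. A third, by
A.~Baranov, V.~Kapustin and A.~Lishanskii \cite{BKL}, allows one to prescribe
the spectrum (Theorem \ref{main} below). All three deduce hypercyclicity from
a criterion of Grivaux \cite{G2} on unimodular eigenvectors. The proof in
\cite{BKL} also relies on L.~Carleson's construction \cite{C} of smooth
analytic functions with given boundary zeros, and on function spaces from
Kapustin's model \cite{K}.

The purpose of this note is to prove the theorem of \cite{BKL} without these
three tools. From function theory we need only the basic properties of
subharmonic functions, and from dynamics only the following case of Birkhoff's
transitivity theorem.

\begin{theorem}[G.D.~Birkhoff, see {\cite[Chapter 1]{BM}}]
\label{birk}
Every mixing operator on a separable Banach space is hypercyclic.
\end{theorem}

Indeed, as $W$ runs over a countable base of nonempty open sets, the open sets
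$\bigcup_n T^{-n}(W)$ are dense, so they have a common point by Baire's
theorem.

As in \cite{BKL}, the space is spanned by Cauchy kernels, the resolvent is a
difference quotient, and the unitary operator is obtained by extending an
isometry from a hyperplane. Weighted Cauchy kernels, as eigenvectors of a
perturbed multiplication by $z$, appear already in \cite{Sh}. We make two
changes. First, the weight is just a power of the distance to the prescribed
spectrum. One estimate for rational functions then gives the boundedness of
the operator and of all its resolvents, with no Hardy spaces, analytic
continuation or division into cases. Second, the power is taken large enough
for the space to contain the {\it squares} of the kernels. Each kernel then
starts a Jordan chain of length two, and mixing becomes a two-line
computation.

The idea that Jordan chains with unimodular eigenvalues produce mixing is not
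new. It goes back to H.~Salas' work \cite{Sa} on the identity plus a backward
shift, and our computation is the simplest case of a criterion of Grivaux and
Shkarin (see \cite[Chapter 2]{BM} and \cite[Theorem 1.18]{Sh2}).

\section{Carleson sets and spaces of rational functions}

We write $\D$ for the open unit disk, $\T$ for its boundary, $m$ for
normalized arc length on $\T$ and $m_2$ for area. The spectrum and the point
spectrum of $T$ are $\sigma(T)$ and $\sigma_p(T)$. A nonempty closed set
$E\subset\T$ is {\it perfect} if none of its points is isolated. It is a
{\it Carleson set} if $m(E)=0$ and its complementary arcs $I_j$ satisfy
$$
\sum_j m(I_j)\log\frac{1}{m(I_j)}<\infty.
$$

\begin{theorem}[Baranov, Kapustin, Lishanskii, \cite{BKL}]
\label{main}
Let $E\subset\T$ be a perfect Carleson set. Then there are a unitary operator
$U$ and a rank one operator $R$ on a separable Hilbert space such that $U+R$
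is hypercyclic and
$$
\sigma(U+R)=\sigma_p(U+R)=E.
$$
\end{theorem}

The operator constructed below is mixing. So it also gives a positive answer
to the question at the end of \cite{Sh}, whether a finite rank perturbation
of a hyponormal operator can be mixing.

\subsection{Construction of the space $H$}
Fix a perfect Carleson set $E$ and put
$$
d(z)=\dist(z,E)\quad (z\in\T),\qquad
k_\lambda(z)=\frac{1}{z-\lambda}\quad(\lambda\in E).
$$
The function $d$ has two properties that matter:
\begin{equation}
\label{weight}
d\,|k_\lambda|\le 1 \ \text{ a.e. on } \T,
\qquad
L:=\int_\T\log^+\frac1d\,dm<\infty .
\end{equation}
The first is obvious. The second is the usual integral form of the Carleson
condition: $m(E)=0$, and since an arc of measure $t\le 1/2$ has a chord of
length at least $t$, the integral over $I_j$ is at most
$$
2\int_0^{m(I_j)/2}\log\frac1t\,dt=m(I_j)\log\frac{2e}{m(I_j)}.
$$

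Let $\Rat$ be the linear span of the functions $k_\lambda$, $\lambda\in E$,
and let $H$ be its closure in the separable Hilbert space $L^2(d^4\,dm)$,
whose norm is
$$
\|f\|=\Big(\int_\T|f|^2d^4\,dm\Big)^{1/2}.
$$

\begin{lemma}
\label{eval}
For every compact set $K\subset\C\setminus E$ there is a constant $C$ such
that $\max_K|f|\le C\|f\|$ for all $f\in\Rat$.
\end{lemma}

\begin{proof}
Let $f\in\Rat$, $\|f\|\le1$. The function $u=\log^+|f|$ is subharmonic off
$E$, including at infinity. Hence its means $M(r)=\int_\T u(rz)\,dm(z)$ are
nondecreasing on $(0,1)$ and nonincreasing on $(1,\infty)$. They are
continuous at $r=1$ by \eqref{weight} and dominated convergence, because the
inequality $|rz-\lambda|\ge|z-\lambda|/2$ for $z,\lambda\in\T$ gives
$|f(rz)|\le C_f/d(z)$ with $C_f$ independent of $r$. Thus, for all $r>0$,
$$
M(r)\le M(1)\le\int_\T\Big(|f|d^2+2\log^+\frac1d\Big)dm\le 1+2L.
$$
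Now let $0<\rho<\dist(K,E)$ and $\zeta\in K$. By the mean value inequality,
$$
u(\zeta)\le\frac{1}{\pi\rho^2}\int_{|z-\zeta|<\rho}u\,dm_2
\le\frac{2}{\rho^2}\int_0^{|\zeta|+\rho}M(r)\,r\,dr
\le(1+2L)\Big(1+\frac{|\zeta|}{\rho}\Big)^2.
$$
The right-hand side is bounded on $K$ and does not depend on $f$.
\end{proof}

\section{Construction of a mixing rank one perturbation}

By Lemma \ref{eval}, the functional
$$
\ell(f)=\frac{1}{2\pi i}\int_{|z|=2}f(z)\,dz,\qquad f\in\Rat,
$$
extends continuously to $H$. So the formula
$$
Tf=zf-\ell(f)
$$
defines a bounded operator from $H$ to $L^2(d^4\,dm)$. Since
$\ell(k_\lambda)=1$, we have
\begin{equation}
\label{eigen}
Tk_\lambda=\lambda k_\lambda,\qquad\lambda\in E,
\end{equation}
and therefore $TH\subset H$. In view of Theorem \ref{birk}, Theorem \ref{main}
follows from the next statement.

\begin{theorem}
\label{mix}
The operator $T$ on $H$ is mixing, $\sigma(T)=\sigma_p(T)=E$, and $T$ is the
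sum of a unitary operator and an operator of rank one.
\end{theorem}

The assumption that $E$ is perfect is used only to differentiate
\eqref{eigen} with respect to $\lambda$.

\begin{lemma}
\label{jordan}
If $\lambda\in E$, then $k_\lambda^2\in H$ and
$T^nk_\lambda^2=\lambda^nk_\lambda^2+n\lambda^{n-1}k_\lambda$ for $n\ge1$.
\end{lemma}

\begin{proof}
For $\mu\in E\setminus\{\lambda\}$ we have
$$
k_\lambda k_\mu=\frac{k_\mu-k_\lambda}{\mu-\lambda}\in\Rat,\qquad
T^n(k_\lambda k_\mu)=\mu^nk_\lambda k_\mu
+\frac{\mu^n-\lambda^n}{\mu-\lambda}\,k_\lambda .
$$
Let $\mu\to\lambda$ within $E$. Since $d^2|k_\lambda k_\mu|\le1$, dominated
convergence gives $\|k_\lambda k_\mu-k_\lambda^2\|\to0$, and both claims
follow.
\end{proof}

\subsection{Proof of Theorem \ref{mix}}
We begin with mixing. Given nonempty open sets $V,W\subset H$, pick
$f\in V\cap\Rat$ and $g\in W\cap\Rat$. Write $f=\sum a_\lambda k_\lambda$ and
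$g=\sum b_\lambda k_\lambda$, with $\lambda$ running over the same finite
subset of $E$, and put
$$
f_n=f+\frac1n\sum\lambda^{1-n}(b_\lambda-\lambda^na_\lambda)\,k_\lambda^2 .
$$
By \eqref{eigen} and Lemma \ref{jordan}, $f_n\in H$ and
$$
T^nf_n=g+\frac1n\sum\lambda\,(b_\lambda-\lambda^na_\lambda)\,k_\lambda^2 .
$$
As $|\lambda|=1$, we get $f_n\to f$ and $T^nf_n\to g$. Thus $T^nV$ meets $W$
for all large $n$.
\medskip

We turn to the spectrum. By \eqref{eigen}, $E\subset\sigma_p(T)$. Let
$\mu\in\C\setminus E$ and put
$$
Qf(z)=\frac{f(z)-f(\mu)}{z-\mu},\qquad f\in\Rat .
$$
Then $Qk_\lambda=(\lambda-\mu)^{-1}k_\lambda$, so $Q$ is a two-sided inverse
of $T-\mu I$ on $\Rat$. Apply Lemma \ref{eval} to a disk
$K=\{|z-\mu|\le\rho\}$ disjoint from $E$. For $|z-\mu|\ge\rho$ we get
$|Qf(z)|\le(|f(z)|+C\|f\|)/\rho$. In particular, $|Qf|\le2C\|f\|/\rho$ on
$\partial K$, hence on $K$ by the maximum principle. Therefore
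$$
\|Qf\|\le\rho^{-1}\big(1+2C\|1\|\big)\|f\|,
$$
and $Q$ extends to a bounded inverse of $T-\mu I$ on $H$. This proves that
$\sigma(T)=\sigma_p(T)=E$.
\medskip

Finally, on the closed hyperplane $N=\ker\ell$ the operator $T$ is
multiplication by $z$, which is isometric. Since $0\notin E$, the operator $T$
is invertible, so $TN$ is a closed hyperplane too. Let $U$ agree with $T$ on
$N$ and map a unit vector of $H\ominus N$ to a unit vector of $H\ominus TN$.
Then $U$ is unitary and $R=T-U$ vanishes on $N$. A unitary operator is not
mixing, so $R\ne0$ and $R$ has rank one.
\qed

\subsection{A link to Makarov's theorem}
This subsection is not needed for Theorem \ref{main}. N.G.~Makarov \cite{M}
showed that the sets of unimodular eigenvalues of trace class perturbations of
unitary operators are exactly the countable unions of Carleson sets. It is
therefore natural to ask what the above proof gives for a union
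$F=\bigcup_{n\ge1}E_n$ of perfect Carleson sets. (As far as we recall, such
unions are also treated in the journal version of \cite{BKL}, and we claim no
priority here.)

Only the weight has to be changed. Put $d_n=\dist(\cdot,E_n)$. By
\eqref{weight} and dominated convergence there are $\delta_n>0$ with
$\int_\T\log^+(\delta_n/d_n)\,dm\le2^{-n}$. The function
$w=\inf_n\min(1,d_n/\delta_n)$ then satisfies
$$
w\,|k_\lambda|\le\delta_n^{-1}\quad(\lambda\in E_n),\qquad
\int_\T\log^+\frac1w\,dm\le1 .
$$
Let $H$ be the closed span of the $k_\lambda$, $\lambda\in F$, in
$L^2(w^4\,dm)$, and use these inequalities in place of \eqref{weight}. The
proof of Lemma \ref{eval} applies to compact sets
$K\subset\C\setminus\clos F$. In Lemma \ref{jordan} one lets $\mu\to\lambda$
within a set $E_n$ containing $\lambda$. The proof of Theorem \ref{mix} then
shows that $T$ is a mixing rank one perturbation of a unitary operator, with
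$$
F\subset\sigma_p(T)\subset\sigma(T)=\clos F .
$$
In particular, the conclusion of Theorem \ref{main} holds for every closed set
which is a countable union of perfect Carleson sets.

\end{document}
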